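# Near-Optimal Participatory Budgeting by Pairwise Deliberation, With Private Project Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study participatory budgeting (PB) mechanisms that consult a constant number of random voters in small groups. Goyal, Sakshuwong, Sarmasarkar and Goel showed that one round of Nash bargaining has distortion at most 1.66. They asked what more rounds or larger groups can achieve. We study both questions in a broader model, where every voter has her own private project interactions, such as complements and prerequisites, of strength at most $L$.

More rounds and larger groups do not suffice. If the outcome is Pareto optimal for some group of bounded size, the distortion is $\Omega(L)$, the same order as for Random Dictator. However, if amending the current budget is made costly, sequential bargaining between pairs has distortion $1+\varepsilon$. It uses $\mathrm{poly}(L/\varepsilon)$ voters, independently of the number of projects and of the size of the electorate. Without interactions, Nash bargaining with capped amendments needs no payments and uses $O(\varepsilon^{-2}\log(2/\varepsilon))$ voters, which is optimal up to the logarithm. With private priorities an additive error is unavoidable, and we determine its sample complexity up to a constant factor.

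## 1 Introduction

In *participatory budgeting* (PB), residents decide how a public fund is divided among projects. Their preferences are hard to put on a ballot. One resident has no use for a new library without a bus line to it, and another wants a park only if the nearby streets are lit. The organizer does not know these interactions, and they differ between residents.

We build on the setup of Goyal et al. [12]. Budgets are points of the unit simplex, and each voter has a preferred budget. A mechanism is judged by its *distortion*, the worst-case ratio of its expected social cost to the optimum. Under $\ell_1$ costs, Random Dictator has distortion 2. In [12], two random voters bargain with a third voter's budget as the disagreement point, which gives distortion between 1.38 and 1.66.

Bargaining is attractive because voters can account for interactions without describing them. The authors of [12] prove that its outcome respects interactions shared by all voters, but their distortion analysis is for $\ell_1$ costs. They leave open the analysis of several rounds, known as *sequential deliberation* [5], and of larger groups. Behind both questions is a more basic one:

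> *Can a constant number of small meetings find a near-optimal budget, however many projects there are and without the organizer knowing how they interact?*

We show that they can, provided that no meeting is free to rewrite the budget.

### 1.1 Our Contributions

Each voter has a private *efficiency function*, which says how much of each project's funding is useful to her (Definition 1). The parameter $L$ bounds how many useful dollars she can lose when one dollar is withdrawn. The $\ell_1$ model has $L=1$. Private groups of perfect complements of size at most $L$ are another special case.

**Efficient meetings fail.** Fix any $k$, and consider any mechanism whose outcome is Pareto optimal for some $k$ voters. This includes unrestricted bargaining with any number of rounds, and any welfare-maximizing panel. Its distortion is at least $L/2$ whenever $L$ is a prime power (Theorem 6), while Random Dictator achieves $L+1$. Even without interactions, its distortion is $1+\Omega(1/\sqrt k)$ (Theorem 7).

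**Pairs with costly amendments succeed.** In our *amendment scheme*, a short pilot fixes a price for changing each project. Random pairs then bargain in turn over the current draft and pay for their changes. Our main result (Theorem 14) is that this scheme has distortion $1+\varepsilon$ using
$$O\big(L^2\varepsilon^{-2}\log(2/\varepsilon)+L^2\varepsilon^{-3}\log L\big)$$
voters. Every mechanism needs $\Omega(L+\varepsilon^{-2})$ voters (Lemma 4). In the model of [12], the payments can be replaced by caps on amendments, followed by an automatic rebalancing.

**The limit of constant sample complexity.** We then allow convex costs that also express private priorities and substitutes. No constant sample gives distortion $1+\varepsilon$ here. For small $\delta$, social cost $(1+\varepsilon)\mathrm{OPT}+\delta$ takes $\Theta(L^2\varepsilon^{-2}\log(1/\delta))$ voters, and the amendment scheme attains this bound (Theorems 16 and 17).

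The key technical tool is the pilot. A few voters successively discard the funds that are useless to them. We show that what survives is a floor that some near-optimal budget respects, up to rescaling. This confines the search to a box whose total width is bounded in terms of the optimal cost, regardless of the number of projects.

### 1.2 Related Work

Fain et al. [5] introduced sequential deliberation. They obtain distortion 1.208 on median graphs, and 4/3 on the simplex when every voter wants a single project. They also prove a lower bound of 9/8 for outcomes that are efficient for a pair. Theorem 7 gives a bound of this kind for every group size. Tu and Goel [20] show that linearly damping the bargaining step leaves the worst-case distortion on the line unchanged. Goel and Lee [11] approach distortion 1 on median graphs using triads.

Goel, Goyal and Munagala [10] obtain distortion $1+\varepsilon$ in general metrics with groups of size $\Theta(1/\varepsilon)$. Their groups compare all pairs of alternatives, and their sample grows logarithmically with the number of alternatives. They also discuss an abstract metric in which every small group's favourite alternative is bad. Theorem 6 shows that in PB this can hold for a group's entire Pareto frontier.

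Meir et al. [16] obtain dimension-free bounds for a random committee voting on independent binary issues. For PB with general Lipschitz costs on $m$ projects, Brustle et al. [2] show that panels of size $\tilde\Theta(m/\varepsilon^2)$ are necessary and sufficient for additive error $\varepsilon$. They also show that a purely multiplicative guarantee is impossible in that generality. Ballots and algorithms for project interactions are studied in [13, 14].

The work closest to our protocol is the iterative local voting of Garg et al. [8]. There, single voters make small changes to a draft, and the process converges asymptotically to the optimum for costs such as $\ell_1$. The view of small amendments as stochastic gradient steps comes from that line of work. Our fee is locally quadratic, as in quadratic voting [1].

Our analysis of the rounds (Lemma 13) follows the standard analysis of stochastic mirror descent [4, 17], with a regularizer of the type used in [9, 19]. On the simplex, the usual form of that analysis gives additive error of order $\sqrt{\log m/T}$ after $T$ rounds. The new ingredient is the pilot, which removes $m$ and makes the error multiplicative. Its telescoping step resembles region growing [15]. Finally, empirical optima are known to overfit in stochastic convex optimization [3, 6, 18]. Theorem 6 is a counterpart of this for perfect complements and all Pareto optima.

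### 1.3 Future Directions

We do not know whether the $\varepsilon^{-3}$ term is necessary, or whether payments can be avoided when there are interactions. As in [12], voters bargain sincerely, so forward-looking strategic behaviour remains to be studied. Indivisible projects and non-concave interactions, including the max-type substitutes of [12], are outside our model. The exact distortion of unmodified sequential deliberation on the simplex also remains open.

### 1.4 Roadmap

The model is in §2, and the lower bounds for efficient schemes are in §3. We define the amendment schemes in §4, analyze the pilot in §5, and bound the distortion in §6. Priorities and substitutes are treated in §7.

## 2 Model and Preliminaries

There are $m$ projects and $n$ voters. We write $\|x\|$ for the $\ell_1$ norm. The operations $x\wedge y$ (minimum), $x\vee y$ (maximum) and $x^+$, and all inequalities between vectors, are coordinatewise. The *budget simplex* is $\mathbb B=\{x\in\mathbb R^m_{\ge0}:\|x\|=1\}$. Let $d(x,y)=\frac12\|x-y\|$. For $x,y\in\mathbb B$,
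$$d(x,y)=\|(x-y)^+\|=1-\|x\wedge y\|.$$

**Definition 1.** Let $L\ge1$. A voter with *interactions of strength $L$* has a preferred budget $v\in\mathbb B$ and an *efficiency function* $f:\mathbb R^m_{\ge0}\to\mathbb R^m_{\ge0}$. Her utility is $u(x)=\|f(x)\|$ and her cost is $c(x)=1-u(x)$. We require:

1. $f$ is monotone, $f(x)\le x$, and $f(x)=f(x\wedge v)$;
2. $u$ is concave;
3. $u(x)-u(y)\le L\|x-y\|$ whenever $y\le x$.

Thus $f(x)_j$ is the part of the funding of project $j$ that she can use. Her cost is the part of the budget that is useless to her. The functions of different voters may be unrelated.

**Example 2.** The following satisfy Definition 1.

- *No interactions.* Take $f(x)=x\wedge v$ and $L=1$. Then $u$ is the overlap utility [7] and $c(x)=d(v,x)$. This is the model of [12], with costs halved.
- *Perfect complements.* The voter partitions the projects into bundles of size at most $L$, with $v$ constant on each bundle. Then $f(x)_j$ is the minimum of $x\wedge v$ over the bundle of $j$.
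- *Prerequisites.* Each requested project $j$ needs a set $N(j)\ni j$ of requested projects, and $f(x)_j=v_j\min_{i\in N(j)}\min(1,x_i/v_i)$. Here $L=\max_i\sum_{j:\,i\in N(j)}v_j/v_i$.
- *Diminishing returns.* Take $f(x)_j=g_j(\min(x_j,v_j))$, with $g_j$ concave, nondecreasing, and $0\le g_j(t)\le t$.

**Lemma 3.** *Every voter satisfies*
$$c(x)\ge d(v,x)\quad\text{for }x\in\mathbb B,\tag{1}$$
$$c(y)-c(x)\le\|(f(x)-f(y))^+\|\le L\|(x\wedge v-y)^+\|\quad\text{for }x,y\ge0.\tag{2}$$

*Proof.* Inequality (1) follows from $f(x)\le x\wedge v$. The first inequality in (2) is immediate. Both $f(x)=f(x\wedge v)$ and $f(y)$ are at least $f(x\wedge v\wedge y)$. So the middle term of (2) is at most $u(x\wedge v)-u(x\wedge v\wedge y)$, and condition 3 applies. ∎

### 2.1 Distortion

The *social cost* $\mathrm{SC}(x)$ is the average of $c(x)$ over all voters. Let $x^*$ minimize it over $\mathbb B$, and let $\mathrm{OPT}=\mathrm{SC}(x^*)$. By (1), a uniformly random voter satisfies
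$$\mathbb E\,d(v,x^*)\le\mathrm{OPT}.\tag{3}$$

A mechanism knows $m$ and $L$. It samples anonymous voters uniformly with replacement, and learns about the electorate only from them. Its *distortion* is the least $\rho$ such that its outcome $x$ has $\mathbb E\,\mathrm{SC}(x)\le\rho\,\mathrm{OPT}$ on every instance, for all $m$ and $n$.

Random Dictator outputs a random voter's preferred budget. By (2) and (3), its distortion is at most $L+1$. The next lemma, proved in Appendix A.1, limits what any mechanism can do.

**Lemma 4.** *For $\varepsilon\le1/8$, distortion $1+\varepsilon$ requires $\Omega(L+\varepsilon^{-2})$ sampled voters. The term $\varepsilon^{-2}$ is needed even without interactions.*

## 3 Distortion of Efficient Schemes

**Definition 5.** A budget $x$ is *$k$-efficient* if there is a nonempty set $S$ of at most $k$ voters such that no budget is strictly better than $x$ for every member of $S$. A mechanism is *$k$-efficient* if its outcome always is.

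The Nash bargaining and median schemes of [12] are 3-efficient. Sequential deliberation is 2-efficient for any number of rounds. The definition also covers any efficient bargaining solution among $k$ voters, however the group and the disagreement point are chosen.

Utilities are concave. So, by the separating hyperplane theorem, a $k$-efficient budget maximizes $U=\sum_{i\in S}\lambda_iu_i$ over $\mathbb B$ for some weights $\lambda_i\ge0$ summing to 1.

**Theorem 6.** *Let $L$ be a prime power and let $k\ge1$. Every $k$-efficient mechanism has distortion at least $L/2$.*

*Proof.* We give an instance in which all $k$-efficient budgets are bad.

**The instance.** Let $N$ be large and $\xi>0$ small. The projects are the $m=L^N$ points of $\mathbb F_L^N$. Choose numbers $\rho_j\in(1-\xi,1)$, one per project, that are algebraically independent over $\mathbb Q$.

There is one voter for each pair $(e,H)$, where $e$ is a nonzero vector and $H$ is an affine hyperplane parallel to $e$. She requests $\alpha=1/(m-m/L)$ for every project outside $H$. Her bundles are the lines parallel to $e$ that miss $H$. For a project $j$ in her bundle $\ell$, set
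$$f(x)_j=\rho_j\min\big(\alpha,\min_{i\in\ell}x_i\big),$$
and set $f(x)_j=0$ on $H$. These are perfect complements of strength $L$, with a tiny overhead on each project. The uniform budget shows that $\mathrm{OPT}\le1/L+\xi$.

**Efficient budgets fund few projects partially.** Let $x$ be $k$-efficient, with $S$, $\lambda$ and $U$ as above. Call a project $j$ *partial* if $0<x_j<\alpha$. We claim that at most $(k+1)L^k$ projects are partial.

Since $U$ is monotone and concave, there is a Lagrange multiplier $\tau\ge0$ such that $x$ maximizes $U(y)-\tau\|y\|$ over all $y\ge0$. If $\tau=0$, every member with $\lambda_i>0$ has all her requests met. Then $x$ is her preferred budget, and no project is partial.

Now let $\tau>0$, and let $V$ be the span of the members' vectors $e$. Then $|V|\le L^k$, and each bundle of each member lies inside one coset of $V$. Suppose a coset $C$ contains a partial project. Let $Z$ be the set of projects in $C$ with exactly the same funding as that project.

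Add a small amount $t$, of either sign, to every project in $Z$. The minimum over a member's bundle changes by $t$ if it is attained in $Z$, and is otherwise unchanged. So $U$ changes by $t\sum_{j\in C}\sigma_j\rho_j$, where each $\sigma_j$ is a sum of some of the $\lambda_i$. By optimality,
$$\sum_{j\in C}\sigma_j\rho_j=\tau|Z|>0.$$
Some $\sigma_j$ is therefore nonzero. The corresponding $\rho_j$ lies in the field generated by $\lambda$, $\tau$ and the other $\rho_i$ with $i\in C$.

If $M$ cosets contain partial projects, the field $\mathbb Q(\lambda,\tau,\rho)$ is thus generated by at most $k+1+m-M$ numbers. Its transcendence degree is at least $m$. Hence $M\le k+1$, which proves the claim.

**Such budgets are bad for the population.** At most $m-m/L$ projects receive $\alpha$ or more. So the fraction $\zeta$ of projects that receive nothing satisfies $L\zeta\ge1-\nu$, where $\nu=(k+1)L^{k+1-N}$.

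By affine symmetry, a random bundle of a random voter is a uniformly random line. Let $X$ count its unfunded projects. Two random distinct points of a random line form a uniformly random pair of distinct points. Hence $\mathbb EX=L\zeta$ and $\mathbb E[X(X-1)]\le(L\zeta)^2$. Therefore
$$\Pr[X>0]\ge\frac{(\mathbb EX)^2}{\mathbb EX^2}\ge\frac{L\zeta}{1+L\zeta}\ge\frac{1-\nu}2 .$$
A voter's cost is at least the fraction of her bundles that contain an unfunded project. So $\mathrm{SC}(x)\ge(1-\nu)/2$. Letting $N\to\infty$ and $\xi\to0$ completes the proof. ∎

Without interactions the barrier is lower, but additional rounds still cannot remove it. The proof is in Appendix A.2.

**Theorem 7.** *Without interactions, every $k$-efficient mechanism has distortion at least $1+1/(20\sqrt k)$.*

## 4 Overview of Amendment Schemes

Fix $\varepsilon\in(0,1]$ and set
$$r=\lceil 8L/\varepsilon\rceil,\quad q=\lceil8/\varepsilon\rceil,\quad\Lambda=2r+qL^{q-1},\quad\eta=\frac{\varepsilon}{5L^2},\quad T=\Big\lceil\frac{80L^2\ln(1+\Lambda)}{\varepsilon^2}\Big\rceil .$$

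### 4.1 The pilot

1. Sample voters $1,\dots,r$ and ask for their preferred budgets. The first draft is $w=v_1$. The *ceiling* is $h=v_1\vee\dots\vee v_r$.
2. Let $p^0=(1,\dots,1)$. For $i=1,\dots,q$, ask voter $i$ which part of $p^{i-1}$ she can use, and call the answer $p^i=f_i(p^{i-1})$. The *floor* is $l=p^q/\|h\|$.

Note that $l\le p^q\le\dots\le p^1\le w\le h$. The *agenda* is the box $Q=\{x:l\le x\le h\}$, and all drafts will lie in $K=Q\cap\mathbb B$. In particular, if the preferred budgets respect maximum project costs, so does the outcome.

Let $s=(h-l)/\Lambda$. Projects with $s_j=0$ are fixed on $Q$, and we omit them from the sums below. Define
$$\theta_j(t)=\int_{w_j}^t\frac{dt'}{s_j+|t'-w_j|},\qquad D(z,x)=\sum_j\int_{x_j}^{z_j}\big(\theta_j(t)-\theta_j(x_j)\big)\,dt .$$
We use $D(z,x)$ as the size of an amendment from $x$ to $z$. For small changes it is about $\frac12\sum_j(z_j-x_j)^2/(s_j+|x_j-w_j|)$. So a project is easy to amend if it was contested in the pilot, or if earlier pairs have already moved it.

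### 4.2 The rounds

Set $x^0=w$. In each round $t=1,\dots,T$, two freshly sampled voters $a,b$ perform Nash bargaining with disagreement point $x^{t-1}$. They use one of the following two rules.

**Fee scheme $\mathfrak n_{\rm fee}$.** The pair may adopt any $z\in K$ for a fee of $2D(z,x^{t-1})/\eta$. They divide the fee as they agree, with side payments allowed. With transferable utility, the Nash solution maximizes the joint surplus and splits it equally. The new draft is therefore $x^t=z^t$, where
$$z^t=\arg\min_{z\in C}\Big(g_t(z)+\frac1\eta D(z,x^{t-1})\Big),\tag{4}$$
with $C=K$ and $g_t=(c_a+c_b)/2$. One can also read (4) as a median scheme in the sense of [12], with $D$ in place of the distance to the disagreement point.

**Cap scheme $\mathfrak n_{\rm cap}$, for the model without interactions.** There are no payments. The pair bargains with costs $d(v_a,\cdot)$ and $d(v_b,\cdot)$ over the box
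$$Q_t=\{z\in Q:\ |\theta_j(z_j)-\theta_j(x^{t-1}_j)|\le\eta/2\ \text{ for all }j\}.$$
Their agreement $z^t$ maximizes the Nash product subject to individual rationality, with ties broken toward $x^{t-1}$. It need not sum to 1. The organizer then rebalances it to $x^t=\arg\min_{x\in K}D(x,z^t)$. This shifts every $\theta_j$ by a common amount, stopping at the floor or the ceiling.

Both schemes output a uniformly random draft among $x^0,\dots,x^{T-1}$. By convexity, the average of these drafts is at least as good.

**Lemma 8.** *In $\mathfrak n_{\rm cap}$, the agreement $z^t$ satisfies (4) with $C=Q$ and $g_t(z)=\frac12\big(d(v_a,z)+d(v_b,z)\big)$.*

*Proof.* We first identify the agreement, as in [5, Lemma 1]. Write $x=x^{t-1}$. Clip $v_a$ and $v_b$ coordinatewise to $Q_t$, obtaining $a'$ and $b'$. On $Q_t$, this changes each voter's cost by a constant.

Let $z$ be the coordinatewise median of $a'$, $b'$ and $x$. It lies between any two of these three points. Hence both voters gain $d(x,z)$, and the sum of their gains is as large as possible. So $z$ maximizes the Nash product. Every other individually rational maximizer gives the same gains, and thus lies between $a'$ and $b'$. Among such points, $z$ is the unique one closest to $x$. Hence $z^t$ is the median of $v_a,v_b,x$, clipped to $Q_t$.

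Problem (4) separates over projects. In coordinate $j$, the slope of $g_t$ is $-\frac12$ below both requests, $0$ between them, and $\frac12$ above both. The slope of $D/\eta$ is $(\theta_j(z_j)-\theta_j(x_j))/\eta$. So the minimizer moves from $x_j$ toward the median, and stops at the median or at the boundary of $Q_t$. This is the same point. ∎

## 5 The Agenda

We show that the agenda is narrow and that it contains a near-optimal budget. Neither bound involves $m$.

**Lemma 9.** $\mathbb E\|s\|\le\mathrm{OPT}$.

*Proof.* Let $\Delta_i=\|(x^*-p^i)^+\|$, so that $\Delta_0=0$. By (2),
$$\Delta_i\le\|x^*-f_i(x^*)\|+\|(f_i(x^*)-f_i(p^{i-1}))^+\|\le c_i(x^*)+L\Delta_{i-1}.$$
Hence $\mathbb E\Delta_q\le qL^{q-1}\mathrm{OPT}$. Also $\|h\|-1\le\|(h-x^*)^+\|\le\sum_{i\le r}d(v_i,x^*)$, which has expectation at most $r\,\mathrm{OPT}$ by (3).

Since $1-\Delta_q\le\|p^q\|\le1\le\|h\|$, we have $\|l\|\ge\|p^q\|-(\|h\|-1)$. Therefore $\|h-l\|\le2(\|h\|-1)+\Delta_q$. Its expectation is at most $\Lambda\,\mathrm{OPT}$. ∎

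The next lemma shows that the ceiling costs little.

**Lemma 10.** *If $v$ is the preferred budget of a fresh random voter, then $\mathbb E\|(x^*\wedge v-h)^+\|\le\frac1r\,\mathbb E\|(x^*-v)^+\|$.*

*Proof.* Let $\pi_j(t)=\Pr[v_j>t]$. By independence, the left side equals
$$\sum_j\int_0^{x_j^*}\pi_j(t)\,(1-\pi_j(t))^r\,dt .$$
Since $r\pi(1-\pi)^{r-1}\le1$, this is at most $\frac1r\sum_j\int_0^{x_j^*}(1-\pi_j(t))\,dt$, which is the right side. ∎

The floor needs a different argument. The optimum may cut a project that every voter requests, because most voters cannot use it without some other project that has been cut. Such cuts can propagate along long chains. We show that at some step of the pilot, restoring the remaining cuts is worth almost as much as it costs.

**Lemma 11.** *There is a budget $y\in K$, determined by the instance and the pilot, such that*
$$\mathbb E\,\mathrm{SC}(y)\le(1+\varepsilon/4)\,\mathrm{OPT}\qquad\text{and}\qquad\mathbb E\|y-w\|\le4\,\mathrm{OPT}.$$

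*Proof.* For the analysis, extend the sequence $p^i$ to $p^{q+1}$ using one more independent voter. Let $e_i=\|(p^i-x^*)^+\|$ be the money needed to raise $x^*$ to at least $p^i$. Then $d(w,x^*)\ge e_1\ge\dots\ge e_{q+1}\ge0$. By (3) and telescoping, there is a fixed index $i\le q$ with
$$\mathbb Ee_i-\mathbb Ee_{i+1}\le\mathrm{OPT}/q.\tag{5}$$

Let $\bar x=x^*\wedge h$ and $y'=\bar x\vee p^i$. Then $p^q\le y'\le h$ and $\|y'\|\le1+e_i$. We turn $y'$ into a budget as follows.

**Case 1:** $\|y'\|\le1$. Choose $y\in\mathbb B$ with $y'\le y\le h$. This is possible since $\|h\|\ge1$.

**Case 2:** $\|y'\|>1$. Let $y=y'/\|y'\|$. Then $y\ge p^q/\|h\|=l$. Every utility is concave, with $u(0)=0$ and $u\le1$. So $u(y)\ge u(y')/\|y'\|\ge u(y')-e_i$.

In both cases, $y\in K$, $\|(y'-y)^+\|\le e_i$, and every voter has $u(y)\ge u(y')-e_i$.

Now take a fresh voter $(v,f)$. Monotonicity gives $f(y')\ge f(\bar x)\vee f(p^i)$. Since $f(\bar x)\le x^*$, it follows that
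$$u(y')\ge u(\bar x)+\|(f(p^i)-x^*)^+\| .$$
By (2), $u(\bar x)\ge u(x^*)-L\|(x^*\wedge v-h)^+\|$. Combining these inequalities,
$$c(y)\le c(x^*)+L\|(x^*\wedge v-h)^+\|+e_i-\|(f(p^i)-x^*)^+\| .$$

The vector $f(p^i)$ has the same distribution as $p^{i+1}$. So the last norm has expectation $\mathbb Ee_{i+1}$. Lemma 10, (3) and (5) now give
$$\mathbb E\,\mathrm{SC}(y)\le\Big(1+\frac Lr+\frac1q\Big)\mathrm{OPT}\le(1+\varepsilon/4)\,\mathrm{OPT}.$$

Finally, $w\le h$ implies $\|(w-y')^+\|\le d(w,x^*)$. Hence $d(w,y)\le d(w,x^*)+e_i\le2d(w,x^*)$, and (3) gives the second claim. ∎

## 6 Distortion of Amendment Schemes

We first record three properties of $D$. For $x\in Q$, write $W(x)=\|s\|+\|x-w\|$.

**Lemma 12.** *Let $x,y,z\in Q$.*

*(a) $D(y,w)\le\|y-w\|\ln(1+\Lambda)$.*

*(b) If $z\ne x$, then $D(z,x)\ge\dfrac{\|z-x\|^2}{2(W(x)+\|z-x\|)}$.*

*(c) Let $g$ be convex on a convex set $C\subseteq Q$, and let $z$ minimize $g+D(\cdot,x)/\eta$ on $C$. If $y\in C$, then $\eta\,(g(z)-g(y))\le D(y,x)-D(y,z)-D(z,x)$.*

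*Proof.* (a) On $Q$ we have $|\theta_j(t)|=\ln(1+|t-w_j|/s_j)\le\ln(1+\Lambda)$, and $\theta_j(w_j)=0$.

(b) By Taylor's theorem, $D(z,x)=\frac12\sum_j(z_j-x_j)^2/(s_j+|x'_j-w_j|)$ for some $x'$ on the segment from $x$ to $z$. The denominators sum to at most $W(x)+\|z-x\|$. Now apply the Cauchy–Schwarz inequality.

(c) Optimality of $z$ and convexity of $g$ give
$$\eta\,(g(z)-g(y))\le\sum_j(\theta_j(z_j)-\theta_j(x_j))(y_j-z_j).$$
By the definition of $D$, the right side equals $D(y,x)-D(y,z)-D(z,x)$. ∎

Let $A=\frac1T\sum_{t=0}^{T-1}\mathbb E\,\mathrm{SC}(x^t)$ be the expected social cost of the outcome.

**Lemma 13.** *In both schemes, for every $y\in K$ determined by the instance and the pilot,*
$$A\le\mathbb E\,\mathrm{SC}(y)+\frac\varepsilon{16}\,\mathbb E\|y-w\|+\frac\varepsilon{20}\cdot\frac1T\sum_{t=0}^{T-1}\mathbb E\,W(x^t).$$

*Proof.* Both schemes satisfy (4), and $g_t$ equals the pair's average cost on $K$. Moreover, $g_t$ is $(L/2)$-Lipschitz on $C$. For $\mathfrak n_{\rm fee}$ this follows from (2), since $C\subseteq\mathbb B$. For $\mathfrak n_{\rm cap}$ it is immediate.

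Let $\Delta=\|z^t-x^{t-1}\|$ and $W=W(x^{t-1})$. We claim that
$$g_t(x^{t-1})-g_t(z^t)-\frac1\eta D(z^t,x^{t-1})\le\frac{\eta L^2}4\,W.\tag{6}$$
This is trivial if $\Delta=0$. If $0<\Delta\le W$, Lemma 12(b) bounds the left side by $L\Delta/2-\Delta^2/(4\eta W)\le\eta L^2W/4$. If $\Delta>W$, it bounds the left side by $L\Delta/2-\Delta/(4\eta)\le0$.

Next, $D(y,x^t)\le D(y,z^t)$. This is an equality for $\mathfrak n_{\rm fee}$. For $\mathfrak n_{\rm cap}$, it is Lemma 12(c) with $g=0$ on $K$. Applying Lemma 12(c) to (4) and adding (6), we get
$$g_t(x^{t-1})-g_t(y)\le\frac{D(y,x^{t-1})-D(y,x^t)}\eta+\frac{\eta L^2}4\,W(x^{t-1}).$$

The pair in round $t$ is independent of $x^{t-1}$ and $y$. So the left side has expectation $\mathbb E\,\mathrm{SC}(x^{t-1})-\mathbb E\,\mathrm{SC}(y)$. Average over $t$, telescope, and use Lemma 12(a). The lemma follows since $\ln(1+\Lambda)/(\eta T)\le\varepsilon/16$ and $\eta L^2/4=\varepsilon/20$. ∎

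Lemmas 9, 11 and 13 together give our main result.

**Theorem 14.** *Let $L\ge1$ and $\varepsilon\in(0,1]$.*

*(i) With private interactions of strength $L$, the scheme $\mathfrak n_{\rm fee}$ has distortion at most $1+\varepsilon$. It samples $O(L^2\varepsilon^{-2}\log(2/\varepsilon)+L^2\varepsilon^{-3}\log L)$ voters.*

*(ii) Without interactions, the scheme $\mathfrak n_{\rm cap}$ (with $L=1$) has distortion at most $1+\varepsilon$. It samples $O(\varepsilon^{-2}\log(2/\varepsilon))$ voters.*

*Proof.* By (1) and the triangle inequality, $d(x,x^*)\le\mathrm{SC}(x)+\mathrm{OPT}$ for every budget $x$. Together with (3), this gives
$$\mathbb E\|x^t-w\|\le2\,\mathbb E\,\mathrm{SC}(x^t)+4\,\mathrm{OPT}.$$
Apply Lemma 13 to the budget $y$ of Lemma 11:
$$A\le\Big(1+\frac\varepsilon2\Big)\mathrm{OPT}+\frac\varepsilon{20}\big(\mathbb E\|s\|+2A+4\,\mathrm{OPT}\big).\tag{7}$$
By Lemma 9, $(1-\varepsilon/10)A\le(1+3\varepsilon/4)\,\mathrm{OPT}$. Since $(1+\varepsilon)(1-\varepsilon/10)\ge1+4\varepsilon/5$, we obtain $A\le(1+\varepsilon)\,\mathrm{OPT}$.

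The number of sampled voters is $r+2T$. The stated bounds follow from $\ln(1+\Lambda)=O(\log(2/\varepsilon)+\varepsilon^{-1}\log L)$. ∎

## 7 Amendment Scheme With Priorities and Substitutes

In Definition 1, every useful dollar counts equally, and money outside a voter's preferred budget is worthless to her. We now drop both restrictions.

**Definition 15.** A voter has an *$(L,\kappa)$-convex cost* if she has a preferred budget $v\in\mathbb B$, a *wish list* $\omega\ge v$ with $\|\omega\|\le\kappa$, and a convex cost $c$ that satisfies (1) and
$$c(y)-c(x)\le L\|(x\wedge\omega-y)^+\|\quad\text{for all }x,y\ge0.\tag{8}$$

The wish list contains all funding that could be of use to her, including substitutes for the projects in $v$. By Lemma 3, Definition 1 is a special case with $\kappa=1$. So are *private priorities*, where $c(x)=\sum_jg_j(v_j-x_j)^+$ with weights $g_j\in[1,L]$.

We modify only the pilot of $\mathfrak n_{\rm fee}$. For $\delta\in(0,1]$, let $h=\omega_1\vee\dots\vee\omega_r$, $l=0$ and $\Lambda=r\kappa/\delta$. The formulas for $w$, $s$, $\eta$ and $T$ are unchanged.

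**Theorem 16.** *For $(L,\kappa)$-convex costs, this scheme has expected social cost at most $(1+\varepsilon)\mathrm{OPT}+\delta$. It samples $O\big(L^2\varepsilon^{-2}\log\frac{2\kappa L}{\varepsilon\delta}\big)$ voters. If (1) is not assumed, its expected social cost is still at most $\mathrm{OPT}+\varepsilon$.*

*Proof.* We have $\|s\|\le\delta$. Lemmas 12 and 13 hold as before, with (8) in place of (2).

Choose $y\in\mathbb B$ with $x^*\wedge h\le y\le h$. Then $y\in K$ and $d(w,y)\le d(w,x^*)$. The proof of Lemma 10 applies verbatim to wish lists. With (8) and $\omega\ge v$, it gives
$$\mathbb E\,\mathrm{SC}(y)\le\mathrm{OPT}+\frac Lr\,\mathbb E\,d(v,x^*).$$

Under (1), the budget $y$ satisfies both conclusions of Lemma 11, so (7) holds. Hence $(1-\varepsilon/10)A\le(1+3\varepsilon/4)\,\mathrm{OPT}+\varepsilon\delta/20$, which gives the first claim.

Without (1), we use that any two budgets have $\ell_1$ distance at most 2. Lemma 13 then gives $A\le\mathrm{OPT}+\varepsilon/8+\varepsilon/8+3\varepsilon/20$. ∎

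The last statement covers interchangeable projects whose funding adds up, for which (1) can fail. The next theorem, proved in Appendix A.3, shows that the additive term is necessary.

**Theorem 17.** *Let $L\ge4$, $0<\varepsilon\le1/7$ and $0<\delta\le\varepsilon/64$. Suppose a mechanism samples $k$ voters and has expected social cost at most $(1+\varepsilon)\mathrm{OPT}+\delta$ on all instances with $(L,1)$-convex costs. Then*
$$k\ge\frac{L^2}{196\,\varepsilon^2}\ln\frac{\varepsilon}{64\,\delta},$$
*even if the sampled voters reveal their entire cost functions.*

In this range of $L$ and $\varepsilon$, Theorems 16 and 17 match up to a constant factor whenever $\delta\le\varepsilon^2/(64\kappa L)$. Letting $\delta\to0$ shows that Theorem 14 cannot extend to all convex costs.

## 8 Conclusion

A constant number of voters, bargaining two at a time, can find a near-optimal budget when each has private project interactions of bounded strength. Restraining the meetings is essential. When a group of bounded size may choose a budget that is efficient for itself, the worst-case distortion is of the same order as for a random dictator, however many rounds came before. When a short pilot sets the price of amendments, pairs achieve distortion $1+\varepsilon$.

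## A Appendix

We use one standard fact. Consider $k$ independent coins with success probability $\frac12+\beta$, where $|\beta|\le\frac12$. Let $R$ be their likelihood ratio against $k$ fair coins. Under the biased coins, $\mathbb ER=(1+4\beta^2)^k$. By the Cauchy–Schwarz inequality, the total variation distance between the two distributions is at most
$$\tfrac12\sqrt{(1+4\beta^2)^k-1}.\tag{9}$$

### A.1 Proof of Lemma 4

Suppose a mechanism with $k$ samples has distortion at most $1+\varepsilon$.

First take two projects, no interactions, and a rational $\beta\in[\varepsilon,2\varepsilon]$. A fraction $\frac12+\beta$ of the voters want all funds for one project, and the rest want all funds for the other. Then $\mathrm{OPT}<\frac12$, and giving an amount $t$ to the less popular project adds $2\beta t$ to the social cost. So $\mathbb Et\le\frac14$, whichever project is less popular. The two possible sample distributions therefore have total variation distance at least $\frac12$. By (9) and the triangle inequality, $(1+4\beta^2)^k\ge\frac54$. Hence $k=\Omega(\varepsilon^{-2})$.

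Now let $L>1$. Every voter requests $1-1/L$ for a common project and $1/L$ for one prerequisite of it, as in Example 2. The voters are divided equally among $2k$ prerequisites, chosen at random from the other $m-1$ projects. Funding all requested projects in proportion to their requests shows that $\mathrm{OPT}\le2k/L$.

The sample reveals at most $k$ prerequisites, and each unseen one receives expected funding $o(1)$ as $m\to\infty$. So the expected social cost is at least $\frac12-o(1)$. Hence $1+\varepsilon\ge L/(4k)$, and $k=\Omega(L)$. ∎

### A.2 Proof of Theorem 7

Let $\beta=1/(10\sqrt k)$ and $p=\frac12-\beta$. For $I\subseteq[n]$, let $\pi_I=p^{|I|}(1-p)^{n-|I|}$, and create two projects $I^+$ and $I^-$. Voter $i$ requests $\pi_I$ for $I^-$ if $i\in I$, and requests $\pi_I$ for $I^+$ otherwise. Giving $\pi_I$ to every $I^+$ shows that $\mathrm{OPT}\le p$.

Let $x$ be $k$-efficient with weights $\lambda$, extended by zero outside $S$. Write $\lambda(I)=\sum_{i\in I}\lambda_i$. Up to the amount $\pi_I$, a dollar on $I^-$ adds $\lambda(I)$ to $U$, and a dollar on $I^+$ adds $1-\lambda(I)$. The projects worth at least $\frac12$ per dollar can absorb the whole budget. So $x$ gives nothing to $I^+$ when $\lambda(I)>\frac12$.

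For a uniformly random $I$, the variable $\lambda(I)$ is symmetric about $\frac12$. It equals $\frac12$ with probability at most $\frac12$, since toggling a member of positive weight changes it. Thus $\Pr[\lambda(I)>\frac12]\ge\frac14$. This event depends on at most $k$ voters, and (9) is less than $\frac18$ for our $\beta$. So the event has probability at least $\frac18$ under $\pi$.

Let $X^\pm=\sum_I\min(x_{I^\pm},\pi_I)$. Then $X^+\le\frac78$ and $X^++X^-\le1$. Since $\sum_I\pi_I\big||I|/n-p\big|\le1/\sqrt n$, the average utility of $x$ is at most
$$(1-p)X^++pX^-+\frac1{\sqrt n}\le p+\frac{7\beta}4+\frac1{\sqrt n}.$$
Hence $\mathrm{SC}(x)\ge p+\beta/4-1/\sqrt n$. Letting $n\to\infty$ gives distortion at least $1+\beta/2$. ∎

### A.3 Proof of Theorem 17

Let $\gamma=\delta/\varepsilon\le\frac1{64}$, and choose a rational $\alpha\in[6\varepsilon/L,7\varepsilon/L]$. Let $\tau=\gamma(L/2-L\alpha-1)$. Since $L\alpha\le1$ and $L\ge4$, we have $\tau\ge0$. Suppose the claimed bound fails. Then
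$$(1+4\alpha^2)^k\le\frac1{64\gamma}.\tag{10}$$

**A random instance.** There are $M$ ordinary projects and two special projects. Every voter requests $(1-\gamma)/M$ for each ordinary project, and $\gamma$ for a uniformly chosen special project. Meeting all requests costs $1+\gamma$.

Each ordinary project is independently declared *cheap* with probability $2\gamma$. A voter has independent weights $g_j\in\{0,L\}$ on the ordinary projects. The probability that $g_j=L$ is $\frac12-\alpha$ if $j$ is cheap, and $\frac12$ otherwise. She has weight $L$ on her special project. Her cost is
$$c(x)=\max\Big(\|(v-x)^+\|,\ \sum_jg_j(v_j-x_j)^+-\tau\Big),$$
which is $(L,1)$-convex. Given the cheap set, there are finitely many voter types, with rational probabilities. So a finite electorate realizes this distribution. Expectations below include the choice of the cheap set.

**The optimum.** As $M\to\infty$, the requests for cheap projects total at least $\gamma$ with probability tending to 1. In that event, cut $\gamma$ evenly from them and meet all other requests. For a random voter, the first term in $c$ is then $\gamma$. The second has mean $\gamma$ and variance tending to 0. Costs are always at most $L$, so $\mathbb E\,\mathrm{OPT}\le\gamma+o(1)$.

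**The mechanism.** Let $x$ be its outcome. Let $H$ be the total amount by which $x$ falls short of meeting all requests, so that $H\ge\gamma$. Let $H'$ be the part of this shortfall on cheap projects. Averaging the second term of $c$ over voters gives
$$\mathrm{SC}(x)\ge\frac L2H-L\alpha H'-\tau .$$

For an ordinary project $j$, let $R_j$ be the likelihood ratio, of cheap against not cheap, for its $k$ observed weights. If $R_j\le1/(8\gamma)$, the probability that $j$ is cheap given the whole sample is
$$\frac{2\gamma R_j}{2\gamma R_j+1-2\gamma}\le\frac14 .$$
By Markov's inequality and (10), a cheap project has $R_j>1/(8\gamma)$ with probability at most $\frac18$. The requests for such projects total at most $\gamma/4$ in expectation. Hence $\mathbb EH'\le\frac14\mathbb EH+\frac\gamma4$. It follows that
$$\mathbb E\,\mathrm{SC}(x)\ge\Big(\frac L2-\frac{L\alpha}4\Big)\gamma-\frac{L\alpha\gamma}4-\tau=\gamma\Big(1+\frac{L\alpha}2\Big)\ge(1+3\varepsilon)\gamma .$$

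The assumed guarantee gives $\mathbb E\,\mathrm{SC}(x)\le(1+2\varepsilon)\gamma+o(1)$. This is a contradiction for large $M$. ∎
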